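\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{df}[teo]{Definition}
\newtheorem{que}[teo]{Question}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Rational threefolds with finitely many Sarkisov links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rational Mori fibre space can be the source of only finitely many Sarkisov links. In dimension three this happens both for Fano varieties and for del Pezzo fibrations, that is, for the two types of Mori fibre spaces for which it is not trivially impossible. The Fano example is a sextic double solid. In particular, a factorial sextic double solid with terminal singularities can be rational. The second example is a del Pezzo fibration of degree one with two quotient singularities and exactly three links.
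\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the relation between the rationality of a Mori fibre space and the number of elementary birational maps that start from it. We work with complex projective threefolds having $\Q$-factorial terminal singularities, which form the \emph{Mori category}. A \emph{Mori fibre space} $V/S$ is a $K$-negative extremal contraction of fibre type in this category. An \emph{extraction} of $V$ is a $K$-negative extremal divisorial contraction $Z\to V$ in this category. It is determined by the valuation of its exceptional divisor.

\begin{df}[cf. \cite{Co95}, {\cite[\S2]{Co00}}]\label{df:link}
A \emph{Sarkisov link} from $V/S$ is a two-ray game, played inside the Mori category, of one of the following two kinds.
\begin{enumerate}
\item[(a)] (Types I and II.) It begins with an extraction $Z\to V$, continues with flips, flops and inverse flips $Z=Z_0\dashrightarrow\cdots\dashrightarrow Z_n$ over $S$, and ends with a $K$-negative extremal contraction of $Z_n$ over $S$. The latter is either of fibre type, or contracts a divisor other than the extracted one.
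\item[(b)] (Types III and IV.) It is played on $V$ itself, over a variety $S'$ such that $S\to S'$ has relative Picard number one, and ends with another Mori fibre space.
\end{enumerate}
Links that differ by an isomorphism of their targets are identified.
\end{df}

A two-ray game involves no choices. So a link of the first kind is determined by its extraction. There is no link of the second kind if $S$ is a point, and at most one if $S=\p^1$.

Every birational map between Mori fibre spaces is a composition of links \cite{Co95}. The Noether--Fano method proves irrationality by showing that links are scarce. On the familiar rational varieties they are plentiful.

\begin{ex}\label{ex:many}
Every point of $\p^3$ is the centre of a link. On each smooth rational Fano threefold of Picard number one, a general line is the centre of a link (see \cite{IP}). Every conic bundle, rational or not, has infinitely many links: blow up a general point of the base and the fibre over it.
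\end{ex}

This leads to the following question, which to our knowledge has not been answered.

\begin{que}\label{que}
Does every rational Mori fibre space have infinitely many Sarkisov links?
\end{que}

A positive answer would be an irrationality criterion involving only one model, with no need to follow its links to the other models. We show that the answer is negative for Fano threefolds (Theorem~\ref{th:fano}) and for del Pezzo fibrations (Theorem~\ref{th:dp}). Together with Example~\ref{ex:many}, this settles Question~\ref{que} for each of the three types of three-dimensional Mori fibre spaces. Both examples belong to classes known for their birational rigidity. In particular, Theorem~\ref{th:fano} shows that the irrationality of sextic double solids does not extend to all factorial terminal ones.

\begin{oss}
Sextic double solids are birationally rigid, hence irrational, when they are smooth \cite{Is}, factorial and nodal \cite{CP}, or factorial with $cA_1$ points \cite{KOPP}. Paemurru \cite{Pa} constructed links from $cA_n$ points with $n\geq4$. For the rigidity of del Pezzo fibrations of degree one see \cite{Pu}, \cite{Gr}, \cite{Ok} and \cite{KOPP}. The nearest relative of our fibration is Grinenko's smooth fibration of degree one which flops to another one of degree one \cite{Gr}. In our example the second pencil consists of quintic del Pezzo surfaces and has a member of multiplicity five. Such multiple fibres appear in \cite{MP}. The techniques that we use to exclude centres (test classes, the $4\mu^2$-inequality, inversion of adjunction, anticanonical curves in the fibres) come from \cite{IM}, \cite{Pu}, \cite{CPR} and \cite{Co00}.
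\end{oss}

\begin{nota}
We use the following conventions.
\begin{itemize}
\item $a(G)$ is the discrepancy of a divisor $G$ over the Mori fibre space $V/S$ under consideration.
\item A linear system $\M$ on $V$ is \emph{mobile} if it has no fixed components. Its \emph{degree} is the number $\mu$ such that $\M\equiv-\mu K_V$ over $S$.
\item $G$ is a \emph{maximal singularity} of $\M$ if $\mu>0$ and $\ord_G\M>\mu\,a(G)$.
\item We abbreviate log canonical to lc.
\end{itemize}
\end{nota}

\section{Varieties with few links}

\subsection{The set-up}

We shall prove the following two statements.

\begin{teo}\label{th:fano}
The hypersurface
$$
X=\{w^2=x_0^3x_3^3+x_0x_2^5+x_3x_1^5\}\subset\p(1,1,1,1,3)
$$
is a factorial terminal Fano threefold with $\Cl X=\Z K_X$ and $(-K_X)^3=2$. It is rational, and only finitely many Sarkisov links start from it.
\end{teo}

\begin{teo}\label{th:dp}
There is a rational Mori fibre space $Y/\p^1$, with del Pezzo surfaces of degree one as general fibres, from which exactly three Sarkisov links start. The threefold $Y$ is smooth except for two points, of types $\frac15(1,2,3)$ and $\frac15(1,1,4)$.
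\end{teo}

In Section~\ref{ss:systems} we pass from links to linear systems. Theorem~\ref{th:fano} is proved in Sections~\ref{ss:sextic} and~\ref{ss:proof1}, and Theorem~\ref{th:dp} in Section~\ref{s:dp}.

\subsection{Links and linear systems}\label{ss:systems}

The first part of the next lemma is standard. The second part uses the fact that all the varieties in a link are terminal.

\begin{lem}\label{lem:link}
Let $f\colon Z\to V$ be the extraction of a link from $V/S$, and let $G$ be its exceptional divisor.
\begin{enumerate}
\item $G$ is a maximal singularity of a mobile system $\M$ on $V$.
\item Suppose that $S=\p^1$ and that $f(G)$ is a point. Given a curve $B\subset V$, one can choose $\M$ so that in addition $\mult_B\M\leq\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be the last contraction of the link. Pull back a very ample system by $g$, and let $\M_1$ be its transform on $V$. Its degree $\mu_1$ is positive, because the target of $g$ has larger dimension than $S$. Put $e=\ord_G\M_1-\mu_1a(G)$. On each $Z_i$ the transform of $\M_1$ is numerically $-\mu_1K_{Z_i}-eG$ over $S$. Take a curve $\gamma\not\subset G$ contracted by $g$. Then
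$$
e\,G\cdot\gamma=-\mu_1K_{Z_n}\cdot\gamma>0,
$$
so $e>0$. This proves (1).

For (2), regard the relative nef cones of the $Z_i$ as cones in the plane $N^1(Z/S)$. They lie in the half-plane of classes of nonnegative degree on a general fibre, and consecutive cones share a ray. Their union contains $-f^*K_V$ and $-K_Z-(e/\mu_1)G$. Hence it contains $-K_Z$, which lies between these classes. So $-K_{Z_i}$ is nef over $S$ for some $i$. It is also big over $S$, since the general fibre has not been changed.

By the base point free theorem, $|-\mu_0K_{Z_i}+kF|$ is free for suitable $\mu_0,k>0$, where $F$ is a fibre. Let $\M_0$ be its transform on $V$. Then $\ord_G\M_0=\mu_0a(G)$. The divisor $K+\frac1{\mu_0}\M_0$ is trivial over $S$ on $V$ and on all the $Z_j$, so the corresponding pairs have the same discrepancies. Let $E$ be the divisor obtained by blowing up the generic point of $B$. It is exceptional over the terminal variety $Z_i$. Therefore its discrepancy $1-\mult_B\M_0/\mu_0$ is positive. For $N\gg0$, the system spanned by the sums of $N$ members of $\M_0$ and one member of $\M_1$ has both required properties.
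\end{proof}

If the centre of an extraction is a curve $B$, then the extraction is the blow-up of $B$ at its generic point. In this case $a(G)=1$ and $\ord_G=\mult_B$. Thus a curve is the centre of at most one extraction.

\subsection{The sextic double solid}\label{ss:sextic}

Write $h=x_0^3x_3^3+x_0x_2^5+x_3x_1^5$. Let $H=-K_X$ be the pull-back of a plane under the double cover $X\to\p^3$. The substitution $x_i\mapsto x_{3-i}$ preserves $h$.

\begin{lem}\label{lem:sextic}
The threefold $X$ has exactly two singular points, both terminal of type $cE_8$. Moreover, $\Cl X=\Z H$ and $X$ is rational.
\end{lem}

\begin{proof}
The partial derivatives of $h$ are
$$
3x_0^2x_3^3+x_2^5,\qquad 5x_3x_1^4,\qquad 5x_0x_2^4,\qquad 3x_0^3x_3^2+x_1^5.
$$
They vanish together only at $(1:0:0:0)$ and $(0:0:0:1)$, and these points are exchanged by the symmetry. In particular $h$ is irreducible. Over the first point, $X$ has the equation
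\begin{equation}\label{eq:Psi}
\Psi=w^2-x_3^3-x_2^5-x_3x_1^5=0.
\end{equation}
This is an isolated $cE_8$ point, so it is terminal \cite{Re}.

Let $\C^\times$ act on $\p^3$ with weights $(0,2,3,5)$. Then $h$ has weight $15$. After doubling the weights the action lifts to $X$, so $\Cl X$ is generated by invariant prime divisors $D$ (see \cite[Theorem 1]{FMSS}). Let $\bar D\subset\p^3$ be the image of such a divisor. If $\bar D$ is the branch surface, then $D\sim3H$. In all other cases we claim that the cover does not split over $\bar D$, so that $D$ is the pull-back of $\bar D$. This is clear for the plane $x_0=0$, on which $h=x_3x_1^5$. Otherwise, suppose that $h/x_0^6=\varphi^2$ on $\bar D$. Then the rational function $\varphi(\lambda p)/\varphi(p)$ on $\C^\times\times\bar D$ has square $\lambda^{15}$, which is impossible. Hence $\Cl X=\Z H$. (Compare Samuel's factorial rings $z^c=F$, where $c$ is prime to the weight of $F$ \cite{Sa}.)

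Finally, put $x_0=1$, $s=x_2/x_1$, $u_1=x_1/s^2$ and $u_2=x_3/s^5$. The equation of $X$ becomes
$$
(w/s^7)^2=s\,(u_2^3+u_1^5+u_2u_1^5).
$$
It is linear in $s$, so $\C(X)=\C(u_1,u_2,w/s^7)$.
\end{proof}

We use the following part of the classification of divisorial contractions.

\begin{teo}[Kawakita \cite{Kk1}, \cite{Kk2}; Yamamoto \cite{Ya}]\label{th:KY}
An extraction whose centre is a $cE_8$ point has discrepancy $1$ or $2$. In the second case the germ can be embedded as a hypersurface $\Theta(x,y,z,u)=0$ in $\C^4$ so that the extraction is the weighted blow-up with weights $(7,5,3,2)$. Here $\Theta$ has weighted order $14$ and contains the monomial $u^7$.
\end{teo}

\begin{lem}\label{lem:cE8}
The point \eqref{eq:Psi} is the centre of only finitely many extractions.
\end{lem}

\begin{proof}
Suppose that there is an extraction of discrepancy $2$. Along the $u$-axis, $\Theta$ has order exactly $7$. Its partial derivatives have weighted order at least $7$, so they have order at least $4$ along this axis. Now $\Theta$ and $\Psi$ differ by a change of coordinates and a unit. Hence there is an arc through the origin along which $\Psi$ has order $7$ and its partial derivatives have order at least $4$.

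The derivatives in $w$ and $x_3$ give $\ord w\geq4$ and $\ord x_3\geq2$. If $\ord x_2=1$, then $\ord\Psi=5$. If $\ord x_2\geq2$ and $\ord x_3=2$, then $\ord\Psi=6$. In the remaining case $\ord\Psi\geq8$. This is a contradiction, so every extraction has discrepancy $1$.

Take a resolution on which the preimage of the point is a divisor. Its components have discrepancy at least $1$, and so every other divisor centred at the point has discrepancy at least $2$. Thus only finitely many divisors centred at the point have discrepancy $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fano}}\label{ss:proof1}

In view of Lemma~\ref{lem:sextic}, it remains to bound the links. Let $G$ be the divisor extracted by a link. By Lemma~\ref{lem:link}, it is a maximal singularity of a mobile system $\M\subset|\mu H|$. Let $W$ be the intersection cycle of two general members of $\M$, so that $H\cdot W=2\mu^2$.

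Suppose that the centre of $G$ is a smooth point $q$. The $4\mu^2$-inequality \cite[Corollary 3.4]{Co00} says that $\mult_qW>4\mu^2$. But a general member of $|H|$ through $q$ contains no component of $W$, and so $\mult_qW\leq2\mu^2$. This case is therefore impossible.

Suppose that the centre is a curve $B$, and put $m=\mult_B\M>\mu$. From $m^2H\cdot B\leq2\mu^2$ we get $H\cdot B=1$. So $B$ maps isomorphically onto a line $L\subset\p^3$. It is cut out by two linear forms and an equation $w=g_3(x)$, where $g_3$ is a cubic form. If $B$ avoids the singular points, then $3H-G$ is nef on the blow-up of $B$. There we have $H^2G=0$, $HG^2=-1$ and $G^3=1$. Therefore
$$
0\leq(3H-G)(\mu H-mG)^2=6\mu^2-2\mu m-4m^2<0,
$$
which is absurd. Hence $B$ contains a singular point, say the one over $(1:0:0:0)$. If $L$ has direction $(a_1,a_2,a_3)$, then
$$
h|_L=a_3^3s^3+a_2^5s^5+a_3a_1^5s^6
$$
is a square in $\C[s]$. This forces $a_3=a_2=0$. So $L$ is the line $x_2=x_3=0$. It lies on the branch surface, and thus determines $B$.

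We conclude that the centre of $G$ is one of two curves or one of the two singular points. By Lemma~\ref{lem:cE8}, there are finitely many possibilities for $G$. \qed

\section{A del Pezzo fibration with three links}\label{s:dp}

In this section we prove Theorem~\ref{th:dp}. The argument does not use Theorem~\ref{th:KY}.

\subsection{Construction}

Let $(\C^\times)^2$ act on $\C^2\times\C^6$ with the weights
$$
\begin{array}{cc|cccccc}
t_0&t_1&v&x_1&x_2&x_3&x_4&w\\ \hline
1&1&0&1&1&1&1&0\\
0&0&1&1&2&3&4&5
\end{array}
$$
The quotient of $(\C^2\setminus0)\times(\C^6\setminus0)$ is a $\p(1,1,2,3,4,5)$-bundle over $\p^1$. Choose general constants $c_2,\dots,c_6$ and put $\ell=t_0+t_1$. Let $(m_{ij})$ be the skew $5\times5$ matrix with upper triangle
$$
\begin{pmatrix}
t_0&x_1&x_2&x_3\\
&x_2+c_2\ell v^2&x_3+c_3\ell v^3&x_4\\
&&x_4+c_4\ell v^4&t_1w+c_5\ell v^5\\
&&&x_1w+c_6\ell v^6
\end{pmatrix}.
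$$
We define $\pi\colon Y\to\p^1$ by the vanishing of the Pfaffians
\begin{align*}
\Pf_5&=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23},\\
\Pf_4&=m_{12}m_{35}-m_{13}m_{25}+m_{15}m_{23},\\
\Pf_3&=m_{12}m_{45}-m_{14}m_{25}+m_{15}m_{24},\\
\Pf_2&=m_{13}m_{45}-m_{14}m_{35}+m_{15}m_{34},\\
\Pf_1&=m_{23}m_{45}-m_{24}m_{35}+m_{25}m_{34}.
\end{align*}
These are the Pl\"ucker equations of $\Gr(2,5)$. Where $m_{ij}\neq0$, the three equations containing $m_{ij}$ generate the ideal.

Put $t=t_1/t_0$ and let $F_t$ be the fibre over $t$. We call $F_0$ and $F_\infty$ \emph{special} and the other fibres \emph{ordinary}. Let $F$ be the class of a fibre, and let $H$ be the class of weight $(1,1)$, which is $\pi$-ample. Let $o_0\in F_0$ and $o_\infty\in F_\infty$ be the points with $v=x_1=\dots=x_4=0$.

For $t\neq0,\infty$ we put $t_0=1$ and eliminate $x_4$ and $w$ by means of $\Pf_5$ and $\Pf_4$. Then $F_t\subset\p(1,1,2,3)$ is the sextic
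\begin{equation}\label{eq:Phi}
\Phi=x_1(x_1x_4-x_3m_{23}-c_5\ell v^5)+t(c_6\ell v^6-x_2x_4+x_3m_{24})=0,
\end{equation}
where $x_4=x_1m_{24}-x_2m_{23}-c_4\ell v^4$. Both $x_3^2$ and $x_2^3$ have coefficient $t$ in $\Phi$. The substitution $x_1=1$, $x_2=-\xi/t^2$, $x_3=\eta/t^3$ turns the curve $v=0$ on $F_t$ into
\begin{equation}\label{eq:Tate}
\eta^2+(1+t)\xi\eta+t^2\eta=\xi^3+t\xi^2.
\end{equation}
This is the classical family of elliptic curves with a point of order five. Its discriminant is $t^5(t^2-11t-1)$, and its invariant of weight four is $t^4-12t^3+14t^2+12t+1$. These polynomials are coprime, so \eqref{eq:Tate} is smooth or nodal. It is smooth for $t=-1$, where $\ell=0$, and $F_{-1}$ is a cone over it.

\begin{lem}\label{lem:dp5}
For $v=0$ and $w=1$, the Pfaffians define a smooth quintic del Pezzo surface in the space $\p^5$ with coordinates $t_0,t_1,x_1,\dots,x_4$.
\end{lem}

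\begin{proof}
This scheme is a section of $\Gr(2,5)$ by a linear space of codimension $4$. We check that the section is transversal.

In the chart $t_0=1$ it is the surface $x_1(1-x_2x_3)+x_2^3+x_3^2=0$. At a singular point we would have $x_2x_3=1$, $x_2^3+x_3^2=0$ and $3x_2^3=x_1=2x_3^2$. These equations are inconsistent.

If $t_0=0$ and $x_1=1$, then $x_3=x_2^2$, $x_4=x_2^3$ and $t_1x_2=1+x_2^5$. Hence $x_2\neq0$. The Jacobian of $\Pf_5,\Pf_4,\Pf_2$ with respect to $x_3,x_4,t_1$ is $-x_2$.

The only point with $t_0=x_1=0$ has $x_2=x_3=x_4=0$ and $t_1=1$. There $\Pf_4,\Pf_2,\Pf_1$ have linear parts $t_0,-x_2,-x_3$.
\end{proof}

\begin{lem}\label{lem:sing}
The scheme $Y$ is smooth of dimension three outside $o_0$ and $o_\infty$. These points have types $\frac15(1,2,3)$ and $\frac15(1,1,4)$ respectively. They are the only points of the special fibres with $v=x_1=0$.
\end{lem}

\begin{proof}
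We first show that the preimage $\hat Y$ of $Y$ in $(\C^2\setminus0)\times(\C^6\setminus0)$ is smooth of dimension five. Where $v=0$ and $w\neq0$, this follows from Lemma~\ref{lem:dp5}. Where $v=w=0$, the equations give $x_2=x_3=x_4=0$. Then $x_1\neq0$, and $\Pf_5,\Pf_4,\Pf_2$ can be solved for $x_3,x_4,w$.

The part of $\hat Y$ with $v=1$ and $\ell\neq0$ is the fibre over $(c_2,\dots,c_6)$ of the map
$$
(m,t_1,w)\mapsto\frac{(m_{23}-m_{14},\ m_{24}-m_{15},\ m_{34}-m_{25},\ m_{35}-t_1w,\ m_{45}-m_{13}w)}{m_{12}+t_1},
$$
where $m$ runs over the affine cone over $\Gr(2,5)$. The source has dimension nine, and its singular locus has dimension two. So a general fibre is smooth of dimension four. Finally, if $v\neq0$ and $\ell=0$, we only need to consider the vertex of the cone $F_{-1}$. There $\partial\Phi/\partial t=-c_6v^6\neq0$.

A point with a nontrivial stabilizer has $v=x_1=0$. If $t_0=0$, the equations then give $x_2=x_3=x_4=0$, and we obtain $o_\infty$. If $t_0=1$, they give
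$$
x_4=-x_2^2,\qquad t_1w=-x_2x_3,\qquad x_2^3+x_3^2=0.
$$
So either we obtain $o_0$, or $t_1x_2x_3\neq0$ and the stabilizer is trivial. In the chart $w=1$, we can take $v,x_2,x_3$ as orbifold coordinates at $o_0$, and $v,x_1,x_4$ at $o_\infty$. This gives the two types.
\end{proof}

\subsection{Anticanonical curves in the fibres}

By an \emph{anticanonical curve} we mean a scheme $\Gamma=F_t\cap\{\sigma=0\}$, where $\sigma$ is a nonzero linear form in $v$ and $x_1$. Every point of $Y$ lies on such a curve. On an ordinary fibre, $\Gamma$ is a Weierstrass cubic. Thus it is integral, with at most one node or cusp. Completing the square and the cube in \eqref{eq:Phi}, we write the part of $Y$ with $v=1$ and $t\neq0,\infty$ as
\begin{equation}\label{eq:W}
y^2=x^3+A(t,x_1)\,x+A'(t,x_1),
\end{equation}
where $x$ and $y$ come from forms of degrees $2$ and $3$.

\begin{lem}\label{lem:curves}
\begin{enumerate}
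\item Let $\Gamma$ lie on a special fibre, and let $o$ be the singular point of $Y$ on this fibre. Then every component of $\Gamma$ contains $o$. The scheme $\Gamma\setminus o$ is either a smooth curve, or a union of two smooth irreducible curves meeting transversally at one point. It is smooth and irreducible for $\sigma=v$.
\item At every common zero of $A$ and $A'$ with $t\neq0,-1,\infty$, the differentials $dA$ and $dA'$ are independent.
\item All fibres of $\pi$ are integral normal surfaces.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma=v-\kappa x_1$, and put $b_j=c_j\kappa^j$. By Lemma~\ref{lem:sing} we may take $x_1=1$ on $\Gamma\setminus o$. On $F_0$ we eliminate $x_4,w$ by $\Pf_5,\Pf_3$. What remains is the plane curve
$$
x_3(1-b_2-x_2)=x_2(x_2+b_2)-b_3+b_4+b_5.
$$
On $F_\infty$ we find $x_3=x_2(x_2+b_2)-b_3$ and $x_4=x_3(x_2+b_2)$. What remains is
$$
w(1-x_2)=b_5x_2-b_6-x_3(x_4+b_4).
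$$
Both equations have the form $z(e-x_2)=g(x_2)$ with $g$ a polynomial. Such a curve is smooth and irreducible if $g(e)\neq0$. Otherwise it is the union of a vertical line and a graph. For $\kappa=0$ we have $e=1$, and $g=x_2^2$ or $g=-x_2^5$.

Now let $\sigma=x_1$, and take $v=1$. On $F_0$ the coordinate $w$ is free, and the equations are
$$
x_4=-x_2(x_2+c_2)-c_4,\quad x_3(x_2+c_2)=-c_5,\quad x_2x_4-x_3(x_3+c_3)=c_6.
$$
For general $c_5$ and $c_6$ they define a reduced disjoint union of affine lines. On $F_\infty$ we have $\Pf_5=x_2(x_2+c_2)$. Where $x_2=-c_2$, the equations $\Pf_3,\Pf_2$ express $x_4,w$ in terms of $x_3$. Where $x_2=0$, the equation $\Pf_4$ gives $x_3=0$, and $\Pf_1$ expresses $w$ in terms of $x_4$. So we get two disjoint affine lines.

As $H$ is $\pi$-ample, each component of $\Gamma$ meets the locus $v=x_1=0$. Hence it contains $o$.

(2) Regard $\Phi/t$ as a polynomial in $x_2,x_3$. The constant $c_6$ enters only its constant term, with coefficient $\ell$. The constant $c_4$ enters only the constant term and the term $c_4\ell x_2$. So the Jacobian of $(A,A')$ with respect to $(c_4,c_6)$ is $\pm\ell^2$. The claim follows from generic smoothness, applied to the projection of $\{A=A'=0\}$ to the space of constants.

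(3) The fibres are Cartier divisors on a Cohen--Macaulay scheme. So for normality it is enough to see that their singularities are isolated. A fibre is smooth at every smooth point of an anticanonical curve. For a special fibre this suffices, by (1): the condition $g(e)=0$ holds for only finitely many $\kappa$. For $t^2-11t-1\neq0$, an ordinary fibre contains the smooth ample curve \eqref{eq:Tate}. For the two remaining values of $t$, the part $v\neq0$ is smooth because $c_6$ is general, and the curve $v=0$ has one singular point. On every fibre the ample curve $v=0$ is irreducible, so the fibre is connected and hence integral.
\end{proof}

\begin{prop}\label{prop:Y}
The morphism $\pi$ is a Mori fibre space with $\Cl Y=\Z H\oplus\Z F$ and $-K_Y\sim H$. The class $H$ is semiample, and it is trivial on exactly one curve. The threefold $Y$ is rational.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:sing} and~\ref{lem:curves}, $Y$ is irreducible and belongs to the Mori category. Substitute $1+t=s^6$ and $v=v'/s$ in \eqref{eq:Phi}, so that $\ell v^j=s^{6-j}v'^j$. At $s=0$ the new family has the smooth fibre
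$$
\Phi|_{t=-1}(x_1,x_2,x_3)=c_6v'^6.
$$
The Galois group of the base change acts on this surface by multiplying $v'$ by sixth roots of unity, and the quotient is $\p(1,2,3)$. The Picard group of the generic fibre of $\pi$ specializes injectively into the invariant part of the Picard group of this surface. So it has rank one. It is generated by $H$, because $H^2F=1$. Since all fibres are integral, $\Cl Y=\Z H\oplus\Z F$. By adjunction, $-K_Y\sim H+kF$ for some $k$.

The sections $t_iv$, $t_i^{j-1}x_j$ and $t_i^5w$ of multiples of $H$ have no common zero. A curve on which $H$ is trivial must dominate $\p^1$, so $v,x_2,x_3,x_4,w$ vanish on it. These equations define a section $C$ of $\pi$, with $H\cdot C=0$. By the proof of Lemma~\ref{lem:sing}, the ideal of $C$ is generated near $C$ by $v$ and $x_2$. Their classes are $H-F$ and $2H-F$. Hence $C$ has normal bundle $\hol(-1)^{\oplus2}$, so $K_Y\cdot C=0$ and $k=0$.

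For $v=1$ and fixed $w$, the entries $m_{ij}$ are linear forms in $t_0,t_1,x_1,\dots,x_4$. Thus $Y$ is birational to a family of linear sections of $\Gr(2,5)$ over the $w$-line. We can rescale $(v,w)=(1,\kappa^{-5})$ to $(\kappa,1)$ and let $\kappa$ tend to $0$. Lemma~\ref{lem:dp5} then shows that the generic member of this family is a smooth quintic del Pezzo surface over $\C(w)$. Such a surface is rational over its ground field, by the theorem of Enriques and Swinnerton-Dyer (see \cite{SB}).
\end{proof}

\subsection{Exclusion of smooth points}

We use inversion of adjunction \cite[Theorem 5.50]{KM} in the following form. Let $T$ be a smooth divisor through a point $q$ of a smooth variety $V$. Let $\Delta$ be an effective $\Q$-divisor not containing $T$. If $(T,\Delta|_T)$ is lc at $q$, then so is $(V,T+\Delta)$. In particular, $\ord_G\Delta\leq a(G)$ for every divisor $G$ centred at $q$. Recall also that an effective $\Q$-divisor of multiplicity at most $1$ at a smooth point is lc there.

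\begin{prop}\label{prop:points}
No link from $Y/\p^1$ begins with an extraction centred at a smooth point.
\end{prop}

\begin{proof}
Suppose that $G$ is extracted by a link and is centred at a smooth point $q$. Let $F$ now denote the fibre through $q$, and let $\tau$ be a local parameter on $\p^1$ at $\pi(q)$. Let $\Gamma=F\cap\{\sigma=0\}$ be an anticanonical curve through $q$. Note that $H\cdot\Gamma=1$. Take $\M$ of degree $\mu$ as in Lemma~\ref{lem:link}, and a general $D\in\M$. We get a contradiction once we find a surface $T$ through $q$, smooth at $q$, such that $(T,\frac1\mu D|_T)$ is lc at $q$.

\smallskip
\emph{Case 1: $F$ is special and $\Gamma$ is smooth at $q$.}
Let $B$ be the component of $\Gamma$ through $q$. By Lemma~\ref{lem:link}(2) we may assume that $m=\mult_BD\leq\mu$. Choose a linear form $\sigma'$ in $v,x_1$ independent of $\sigma$. Then $\sigma'(q)\neq0$, and $\tau,\sigma/\sigma'$ generate the ideal of $B$ near $q$.

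Let $T$ be the surface $\sigma=c\tau\sigma'$, with $c$ a general constant. It is smooth at $q$. Near $q$ we have $D|_T=mB+\Omega$, where $\Omega$ is horizontal. The fibres of $T$ over the base are anticanonical curves, so the horizontal part of $D|_T$ has degree $\mu$ over the base. Hence
$$
(\Omega\cdot B)_q=(\Omega\cdot\{\tau=0\})_q\leq\mu.
$$
By inversion of adjunction, $(T,B+\frac1\mu\Omega)$ is lc at $q$. Since $m\leq\mu$, so is $(T,\frac1\mu D|_T)$.

\smallskip
In the remaining cases every component of $\Gamma$ contains $q$, by Lemma~\ref{lem:curves}(1). Write $D|_F=b\Gamma+D'$, with $D'$ effective and $b$ as large as possible. Then $D'\equiv(\mu-b)H|_F$, and some component $B'$ of $\Gamma$ is not contained in $D'$. So the order of a local equation of $D'$ in the local ring of $F$ at $q$ satisfies
\begin{equation}\label{eq:ord}
\ord_qD'\leq D'\cdot B'\leq\mu-b.
\end{equation}

\smallskip
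\emph{Case 2: $F$ is smooth at $q$, and $\Gamma$ is smooth or nodal at $q$.}
The pair $(F,\Gamma)$ is lc at $q$. If $b=\mu$, then $D'=0$. Otherwise $(F,\frac1{\mu-b}D')$ is lc at $q$ by \eqref{eq:ord}. By convexity we can take $T=F$.

\smallskip
\emph{Case 3: $F$ is singular at $q$.}
Then $q$ is a node or a cusp of $\Gamma$. As $Y$ is smooth at $q$, the initial form of $\sigma$ is linear, and the initial form of $\tau$ is a quadric not divisible by it. So $\sigma$ is not a zero divisor in the graded ring of $\hol_{F,q}$. Hence $\mult_qD\leq b+\ord_qD'\leq\mu$, and a general $T$ through $q$ will do.

\smallskip
\emph{Case 4: $F$ is smooth at $q$, and $q$ is a cusp of $\Gamma$.}
Here $F$ is ordinary, and $v(q)\neq0$ because \eqref{eq:Tate} has no cusps. Also $F\neq F_{-1}$, since the only cusp on that cone is its vertex. So we may use \eqref{eq:W} and Lemma~\ref{lem:curves}(2), with $x=y=A=A'=0$ at $q$.

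Smoothness of $F$ means that $\partial A'/\partial x_1\neq0$ at $q$. Let $\lambda$ be the linear part of $A'$ in the variables $\tau=t-t(q)$ and $x_1-x_1(q)$. Then $dA=\alpha\,d\tau+\alpha'd\lambda$ at $q$, with $\alpha\neq0$. The functions $\tau,x,y$ are local coordinates on $Y$, and the initial form of $\lambda$ in these coordinates is
$$
Q=y^2-\alpha\tau x+\beta\tau^2
$$
for some $\beta\in\C$. Near $F$, the divisor $D$ is cut out by a form of degree $\mu$. Using \eqref{eq:W}, we write its equation as
$$
\sum g_{ij\epsilon}(\tau)\,\lambda^ix^jy^\epsilon=0,\qquad \epsilon\in\{0,1\},\quad i+2j+3\epsilon\leq\mu.
$$
The polynomials $\tau^kQ^ix^jy^\epsilon$ with $\epsilon\in\{0,1\}$ are linearly independent. Hence the initial form $P$ of this equation is a linear combination of those with $i+2j+3\epsilon\leq\mu$. The same argument modulo $\tau$ gives
$$
m:=\mult_qD\ \leq\ n:=\mult_q(D|_F)\ \leq\ 2\mu.
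$$

We claim that every irreducible factor of $P$ other than $\tau$ has multiplicity at most $\mu$. For nonlinear factors this follows from $m\leq2\mu$. For linear ones, restrict to the parabola $\tau=1$, $Q=c$, with $c$ general. It is parametrized by $y$, and $P$ becomes a nonzero polynomial in $y$ of degree at most $\mu$. Every linear form not proportional to $\tau$ becomes a nonconstant polynomial. The claim follows.

Let $T$ be a general smooth surface through $q$. We may assume $m>\mu$. Blow up $q$ on $T$. Let $e$ be the exceptional curve, and let $\tilde D$ and $R$ be the strict transforms of $D|_T$ and $F\cap T$. We must show that the effective divisor
$$
\Delta=\Bigl(\frac m\mu-1\Bigr)e+\frac1\mu\tilde D
$$
is lc along $e$. At a point of $e$ outside $R$, the claim shows that the local intersection number of $\tilde D$ and $e$ is at most $\mu$. Since $m/\mu-1\leq1$, inversion of adjunction applies there. At the point $e\cap R$, the local intersection number of $\Delta$ and $R$ is
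$$
\frac m\mu-1+\frac{n-m}\mu=\frac n\mu-1\leq1.
$$
So $\Delta$ has multiplicity at most $1$ at this point, and is lc there too.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dp}}

By Proposition~\ref{prop:Y} and Lemma~\ref{lem:sing}, it remains to count the links. We use Kawamata's theorem \cite{Km}: if the centre of an extraction contains a terminal quotient point $\frac1r(1,k,r-k)$, then the extraction is the weighted blow-up of this point with weights $\frac1r(1,k,r-k)$. Its discrepancy is $1/r$.

\subsubsection{There are at most three links}
Suppose that a link begins with an extraction centred at a curve $B$. By Lemma~\ref{lem:link}, there is a mobile system $\M$ of degree $\mu$ with $m=\mult_B\M>\mu$. Let $D\in\M$ be general.

If $B$ is not a component of an anticanonical curve, then infinitely many anticanonical curves meet $B$ at smooth points of $Y$. One of them, $\Gamma$, has no component in the base locus of $\M$. Then $m\leq D\cdot\Gamma=\mu$. If $B$ is an anticanonical curve on an ordinary fibre $F_t$, then $D|_{F_t}-mB$ is effective, and again $m\leq\mu$. In the remaining case $B$ contains $o_0$ or $o_\infty$, which contradicts Kawamata's theorem.

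So curves are excluded, and smooth points are excluded by Proposition~\ref{prop:points}. This leaves the two Kawamata blow-ups, and at most one link of the kind~\ref{df:link}(b).

\subsubsection{The three links exist}
Consider a two-ray game on a threefold in the Mori category. Suppose that its anticanonical class is semiample and big over the base of the game, and contracts no divisor. Then the game consists of at most one flop followed by $K$-negative steps. So it stays in the Mori category and gives a link \cite[\S2.2]{Co00}. By Proposition~\ref{prop:Y}, this applies to $Y$ over a point.

Now let $f\colon Z\to Y$ be the Kawamata blow-up of $o=o_0$ or $o=o_\infty$, so that $-K_Z=f^*H-\frac15G$. Work over the standard affine chart of $\p^1$ that contains $\pi(o)$. There the coordinates $v,x_1,\dots,x_4$ have $o$ as their only common zero. A coordinate of weight $j\leq4$ vanishes along $G$ to order at least $j/5$, and so gives a section of $-jK_Z$. Three of these sections restrict to the homogeneous coordinates of the weighted projective plane $G$. Thus $-K_Z$ is semiample over $\p^1$.

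The resulting morphism is finite on $G$ and on the ordinary fibres. It is generically finite on the special fibre, because $w$ is a rational function of the other coordinates there (see the proof of Lemma~\ref{lem:curves}). So it contracts no divisor, and $f$ begins a link over $\p^1$. \qed

\begin{oss}
Our Fano example has two $cE_8$ points, and we have not determined the exact number of its links. We do not know whether a rational Fano threefold of Picard number one with only terminal quotient singularities can have finitely many links. Question~\ref{que} in dimension four and higher is also not treated here.
\end{oss}

\begin{thebibliography}{KOPP}

\bibitem[CP]{CP} I. Cheltsov, J. Park, \emph{Sextic double solids}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.

\bibitem[Co1]{Co95} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995), 223--254.

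\bibitem[Co2]{Co00} A. Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, 2000, 259--312.

\bibitem[CPR]{CPR} A. Corti, A. Pukhlikov, M. Reid, \emph{Fano 3-fold hypersurfaces}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, 2000, 175--258.

\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995), 181--193.

\bibitem[Gr]{Gr} M. Grinenko, \emph{Birational models of del Pezzo fibrations}, arXiv:math/0209394.

\bibitem[Is]{Is} V. Iskovskikh, \emph{Birational automorphisms of three-dimensional algebraic varieties}, J. Soviet Math. 13 (1980), 815--868.

\bibitem[IM]{IM} V. Iskovskikh, Yu. Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. 86 (1971), 140--166.

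\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kk1]{Kk1} M. Kawakita, \emph{General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. 16 (2003), 331--362.

\bibitem[Kk2]{Kk2} M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher index}, Duke Math. J. 130 (2005), 57--126.

\bibitem[Km]{Km} Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KOPP]{KOPP} I. Krylov, T. Okada, E. Paemurru, J. Park, \emph{$2n^2$-inequality for $cA_1$ points and applications to birational rigidity}, arXiv:2205.12743.

\bibitem[MP]{MP} S. Mori, Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. 264 (2009), 131--145.

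\bibitem[Ok]{Ok} T. Okada, \emph{On birational rigidity of singular del Pezzo fibrations of degree 1}, arXiv:1806.04554.

\bibitem[Pa]{Pa} E. Paemurru, \emph{Birational geometry of sextic double solids with a compound $A_n$ singularity}, Nagoya Math. J. 256 (2024).

\bibitem[Pu]{Pu} A. Pukhlikov, \emph{Birational automorphisms of algebraic threefolds with a pencil of del Pezzo surfaces}, Izv. Math. 62 (1998), 115--155.

\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem[Sa]{Sa} P. Samuel, \emph{Lectures on unique factorization domains}, Tata Institute, 1964.

\bibitem[SB]{SB} N. Shepherd-Barron, \emph{The rationality of quintic Del Pezzo surfaces --- a short proof}, Bull. London Math. Soc. 24 (1992), 249--250.

\bibitem[Ya]{Ya} Y. Yamamoto, \emph{Divisorial contractions to cDV points with discrepancy greater than 1}, Kyoto J. Math. 58 (2018), 529--567.

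\end{thebibliography}

\end{document}
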